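\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Db}{\mathsf{D^b}}
\newcommand{\dP}{\mathsf{dP}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Exceptional bundles on arithmetic toric varieties]{Exceptional collections of vector bundles on arithmetic toric varieties}
\author{Claude}
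\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct full strong exceptional collections of vector bundles on toric varieties over any field. The construction covers every form of each of the 124 smooth toric Fano 4-folds, all iterated toric blow-ups of towers of projective bundles, and a suitable birational modification of every complete toric 3-fold. We also prove that smooth projective toric varieties of geometric Picard rank at most three have full exceptional collections of sheaves. The principal tool is a blow-up theorem for strong collections of vector bundles, which requires no torus action.
\end{abstract}

\maketitle

\section{Introduction}

A full strong exceptional collection of vector bundles identifies the derived category of a variety with that of a finite-dimensional directed algebra. Over a non-closed field one allows the endomorphism ring of an exceptional object to be any division algebra, and the collection then carries arithmetic information as well. For a toric variety, finding such a collection amounts to finding one on the split form that respects a given group of symmetries of the fan. Ballard, Duncan and McFaddin asked the following.

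\begin{question}[{\cite[Question 1.1]{BDM}}]\label{q:main}
Does every smooth projective toric variety over a field have a full exceptional collection? Can the collection be chosen to consist of sheaves?
\end{question}

Collections of complexes exist over $\mathbb C$ by work of Kawamata \cite{Ka}, and on all toric Fano varieties in characteristic zero by recent work of Wuebben \cite{Wu}. Less is known about sheaves. The main theorem of \cite{BDM} provides collections of sheaves for surfaces, Fano 3-folds, centrally symmetric Fano varieties, Weyl fans of type $A$ in characteristic zero, and the forms of 43 of the 124 split toric Fano 4-folds. We enlarge this list and, in most cases, strengthen the conclusion. A \emph{tower} is, roughly, a form of an iterated toric bundle whose fibers are products of projective spaces and toric del Pezzo surfaces; see Definition~\ref{def:tower}.

\begin{thm}\label{thm:main}
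Over any field, the following have full strong exceptional collections of vector bundles:
\begin{itemize}
\item all forms of all 124 smooth split toric Fano 4-folds (Proposition~\ref{prop:fano});
\item all varieties obtained from a tower, of any dimension, by repeatedly blowing up smooth torus-invariant centers (Proposition~\ref{prop:towerblowup});
\item some smooth projective toric modification of any given complete toric variety which has dimension $3$ or is split by a quadratic extension (Proposition~\ref{prop:models}).
\end{itemize}
Moreover, every smooth projective toric variety of geometric Picard rank at most $3$ has a full exceptional collection of sheaves (Proposition~\ref{prop:rank3}).
\end{thm}

Prabhu-Naik \cite{PN} found full strong collections of line bundles on the 124 complex Fano 4-folds, but these are not known to be symmetric. Anderson \cite{An} showed that a canonical construction yields such collections for 72 of them. The second item includes all smooth projective toric surfaces, for which \cite{BDM} and \cite{Xie} give collections that need not be strong. The last assertion extends the case of Picard rank at most $2$, due to Yan \cite{Yan}. Over $\mathbb C$, some varieties of Picard rank $3$ have full collections of line bundles \cite{LM}, and some do not \cite{Ef}.

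The technical heart of the paper concerns arbitrary smooth blow-ups. Call a strong exceptional collection of vector bundles \emph{rooted} if every member is a quotient of a power of the first. A \emph{sharp} collection is a rooted one that satisfies two nondegeneracy conditions (Definition~\ref{def:sharp}). Under a mild hypothesis these can be arranged by mutations (Lemma~\ref{lem:sharpen}).

\begin{thm}[Theorem~\ref{thm:blowup}]
Let $Z\subset Y$ be smooth projective connected schemes over a field. If $Y$ has a full sharp collection and $Z$ has a full rooted collection, then the blow-up of $Y$ along $Z$ has a full sharp collection.
\end{thm}

The closest earlier result is Bakhtary's theorem that blow-ups preserve the existence of tilting bundles \cite{Bak}, which extends work of Hille and Perling on surfaces \cite{HP}. The summands of those bundles need not be exceptional. Our theorem answers \cite[Question 8.2]{Bak} under a hypothesis that reproduces itself, so that it can be iterated.

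We do not settle Question~\ref{q:main}. As far as we know, its second half is open even for complex 3-folds. The obstacle is a flip followed by further blow-ups: the flip contributes sheaves of projective dimension at least two, and their derived pullbacks need not be sheaves.

\subsection*{Organization}
Section~\ref{sec:blowups} proves the blow-up theorem. Section~\ref{sec:toric} applies it to towers, and treats transversal centers and flips. Section~\ref{sec:examples} deals in turn with Picard rank three, Fano 4-folds, and birational models.

\subsection*{Notation}
The field $k$ is arbitrary. An object is \emph{exceptional} if its endomorphism ring is a division algebra and its other self-extensions vanish. In an exceptional collection all $\Ext$ groups from later to earlier members vanish. The collection is \emph{strong} if $\Ext^i$ vanishes between all members for $i\neq0$, and \emph{full} if it generates $\Db(X)$. We write $F^m$ for $F^{\oplus m}$, $F_x$ for the fiber of $F$ at a closed point $x$, and $\hom$ for $\dim_k\Hom$. We say that $F$ \emph{covers} $W$ if $W$ is a quotient of some $F^m$. A \emph{subbundle} is given by a map that is injective on every fiber.

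\section{Blow-ups and exceptional collections}\label{sec:blowups}

In this section $X$, $Y$ and $Z$ are smooth projective connected $k$-schemes. They need not be geometrically connected.

\subsection{Sharp collections}

We recall mutations \cite{Bo}, whose formal properties are unchanged over division algebras. Let $(F,W)$ be a strong exceptional pair of sheaves in which $F$ covers $W$. A basis of $\Hom(F,W)$ over $\End F$ gives an exact sequence
\begin{equation}\label{eq:mut}
0\to W'\to F^m\to W\to 0 .
\end{equation}
Replacing adjacent members $(F,W)$ of an exceptional collection by $(W',F)$ gives an exceptional collection that generates the same category. We have
\[
\Hom(F,W)=\Hom(F,F^m),\qquad \Ext^*(W',F)=\Hom(F^m,F).
\]
For two such sheaves, $\Ext^*(W_1,W_2)=\Ext^*(W_1',W_2')$, and a morphism is transported by lifting it to $F^{m_1}\to F^{m_2}$.

Conversely, let $(W',F)$ be a strong exceptional pair of vector bundles in which $W'$ is a subbundle of a power of $F$. A basis of $\Hom(W',F)$ then gives a sequence \eqref{eq:mut} of vector bundles, which defines the inverse mutation. Since $\End F$ is a division algebra, nonzero maps $F\to F^m$ and $F^m\to F$ are split.

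\begin{defn}\label{def:sharp}
A strong exceptional collection of vector bundles $(F,R_1,\dots,R_s)$ is \emph{rooted} if $F$ covers every $R_i$. It is \emph{sharp} if, in addition,
\begin{enumerate}
\item $\rk F>\hom(F,F)$, and
\item no nonzero morphism $F\to R_i$ vanishes on a fiber.
\end{enumerate}
\end{defn}

The proof of the next lemma adapts the classical fact that the reflection functors of \cite{BGP} preserve semistability of Kronecker modules.

\begin{lem}\label{lem:sharpen}
Let $(F,R_1,\dots,R_s)$ be rooted and put $R=R_s$. Suppose that $\sHom(F,R)$ is globally generated and that
\begin{equation}\label{eq:wild}
\hom(F,R)\,\rk F\,\rk R>\hom(R,R)(\rk F)^2+\hom(F,F)(\rk R)^2 .
\end{equation}
Then the collection can be mutated into a sharp one.
\end{lem}

\begin{proof}
Mutate $R_1,\dots,R_{s-1}$ through $F$ to obtain $(T_1,\dots,T_{s-1},F_0,F_1)$, with $F_0=F$ and $F_1=R$. This collection is strong, because $\Ext^j(T_i,R)=\Ext^{j+1}(R_i,R)=0$ for $j>0$.

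Put $h=\hom(F,R)$. Let $d_n$ be $\hom(F,F)$ for even $n$ and $\hom(R,R)$ for odd $n$. Define
\[
r_0=\rk F,\qquad r_1=\rk R,\qquad r_{n+1}=(h/d_n)r_n-r_{n-1}.
\]
The numbers $a_n=r_n/\sqrt{d_n}$ satisfy $a_{n+1}=\lambda a_n-a_{n-1}$, where $\lambda=h/\sqrt{d_0d_1}$. Inequality \eqref{eq:wild} says that $\lambda a_0a_1>a_0^2+a_1^2$. Hence $\lambda=\theta+\theta^{-1}$ with $\theta>1$, and $a_n=\alpha\theta^n+\beta\theta^{-n}$ with
\[
\alpha\beta(\theta-\theta^{-1})^2=\lambda a_0a_1-a_0^2-a_1^2>0 .
\]
Thus the $r_n$ are positive and tend to infinity.

We construct bundles $F_n$ of rank $r_n$ by successive mutations
\begin{equation}\label{eq:kron}
0\to F_{n-1}\to F_n^{h/d_n}\to F_{n+1}\to0,
\end{equation}
maintaining the following property.
\begin{itemize}
\item[$(*_n)$] If every morphism $F_{n-1}\to F_n$ takes a subspace $A\subset F_{n-1,x}$ into a subspace $B\subset F_{n,x}$, then $\dim A/r_{n-1}\le\dim B/r_n$.
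\end{itemize}
Global generation gives $(*_1)$. Assume $(*_n)$. The case $B=0$ shows that $F_{n-1}$ is a subbundle of $F_n^{h/d_n}$, so that \eqref{eq:kron} defines a bundle $F_{n+1}$. Let $B\subset F_{n,x}$ and $C\subset F_{n+1,x}$ satisfy the hypothesis of $(*_{n+1})$. Enlarging $B$, we may assume that it is stable under $\End F_n$. The kernel $A$ of $B^{h/d_n}\to C$ lies in $F_{n-1,x}$, and $(*_n)$ applies to $A$ and $B$. Therefore
\[
\dim C\ge \Bigl(\frac h{d_n}-\frac{r_{n-1}}{r_n}\Bigr)\dim B=\frac{r_{n+1}}{r_n}\dim B,
\]
which is $(*_{n+1})$.

By \eqref{eq:kron}, each collection $(T_1,\dots,T_{s-1},F_{n-1},F_n)$ is strong, and its members are subbundles of powers of $F_n$. Choose $n$ so that $r_n$ exceeds $d_n$ and the ranks of all the other members. Mutating those members through $F_n$ gives a rooted collection that satisfies (1). Let $W$ be the mutation of a member $W'$. A nonzero map $F_n\to W$ lifts to a split injection $F_n\to F_n^m$. If the map vanished at $x$, this would embed $F_{n,x}$ in $W'_x$, whose dimension is smaller. So (2) holds.
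\end{proof}

\subsection{The blow-up theorem}

We first show how to absorb sheaves supported on a divisor.

\begin{prop}\label{prop:step}
Let $(F,R_1,\dots,R_s)$ be a sharp collection on $X$. Let $S_1,\dots,S_r$ be vector bundles on a smooth connected divisor $E\subset X$ such that $(F,R_1,\dots,R_s,S_1,\dots,S_r)$ is a strong exceptional collection on $X$. Suppose that there are exact sequences
\[
0\to Q_j\to S_1^{l_j}\to S_j\to 0,
\]
and that $\sHom(W,S_j)$ and $\sHom(W,Q_j)$ are globally generated and have no higher cohomology for all $j$ and all $W\in\{F,R_1,\dots,R_s\}$. Then the mutation sequences
\begin{gather*}
0\to T_i\to F^{m_i}\to R_i\to0,\qquad 0\to K_j\to F^{n_j}\to S_j\to 0,\\
0\to T_i\to K_1^{q_i}\to R_i'\to0
\end{gather*}
exist, and $(K_1,R_1',\dots,R_s',K_2,\dots,K_r,F)$ is a sharp collection. Moreover, $T_i\to F^{m_i}$ factors through $T_i\to K_1^{q_i}$.
\end{prop}

\begin{proof}
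The bundle $F$ covers all $R_i$ and $S_j$. The $K_j$ are locally free, since the $S_j$ have projective dimension one. So $(T_1,\dots,T_s,K_1,\dots,K_r,F)$ is a strong exceptional collection of vector bundles. Write $K=K_1$, $S=S_1$, $n=n_1$ and $D=\End F$.

\emph{Step 1: the rank condition.} The space $\Hom(F,S)$ is a nonzero vector space over $\End S\simeq\End K$. Hence
\[
\rk K=n\rk F>n\dim_kD=\hom(F,S)\ge\hom(K,K).
\]

\emph{Step 2: every nonzero map $K\to F$ is surjective.} Such a map is the restriction of a split surjection $\lambda\colon F^n\to F$. Suppose that a nonzero functional $f$ on $F_x$ kills the image of $K_x$. Then $f\lambda_x$ factors through a nonzero functional $\mu$ on $S_x$. Each $v\colon F\to S$ lifts to some $\tilde v\colon F\to F^n$, and $\mu v_x=f\circ(\lambda\tilde v)_x$ with $\lambda\tilde v\in D$. Since $\sHom(F,S)$ is globally generated, the functionals $\mu v_x$ span $F_x^\vee$. This gives $\rk F\le\dim_kD$, a contradiction.

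In particular $K$ covers $F$. As $K_j$ is a subsheaf of $F^{n_j}$, it also follows that no nonzero map $K\to K_j$ vanishes on a fiber.

\emph{Step 3: $K$ covers $K_j$, and every map $T_i\to K_j$ factors through a power of $K$.} Lift $S^{l_j}\to S_j$ to a map $F^{nl_j}\to F^{n_j}$. Since $\Ext^1(F,Q_j)=0$, the lift is surjective with kernel $\Hom(F,Q_j)\otimes_DF$. This kernel surjects onto $Q_j$, so $K^{l_j}\to K_j$ is surjective by the snake lemma. Since $\Ext^1(R_i,Q_j)=0$, every map $R_i\to S_j$ factors through $S^{l_j}$. Mutation turns this into the second claim.

\emph{Step 4: every map $T_i\to F$ factors through a power of $K$.} The maps that do so form a $D$-subspace of $\Hom(T_i,F)=\Hom(F^{m_i},F)$. If this subspace is proper, then all its elements annihilate some nonzero $e\colon F\to F^{m_i}$. The corresponding map $\phi\colon F\to R_i$ is nonzero, so by sharpness it is nonzero at the points of $E$. Global generation of $\sHom(R_i,S)$ gives $\psi\colon R_i\to S$ with $\psi\phi\ne0$. Its lift $\tilde\psi\colon F^{m_i}\to F^n$ takes $T_i$ to $K$, so the components of $\tilde\psi$ lie in our subspace. But $\tilde\psi e\neq0$, a contradiction.

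It follows that $T_i$ is a subbundle of a power of $K$. Hence the bundle $R_i'$ exists, and the inclusion of $T_i$ in $F^{m_i}$ extends to a map $\beta\colon K^{q_i}\to F^{m_i}$. For $W\in\{K_2,\dots,K_r,F\}$, Steps 3 and 4 show that $\Hom(K^{q_i},W)\to\Hom(T_i,W)$ is surjective, so $\Ext^{>0}(R_i',W)=0$. The new collection is therefore strong and rooted.

\emph{Step 5: no nonzero map $K\to R_i'$ vanishes on a fiber.} Otherwise there is a split injection $e\colon K\to K^{q_i}$ with $e(K_x)\subset T_{i,x}$. Then $\beta e$ embeds $K_x$ in $T_{i,x}\subset F^{m_i}_x$. Now $\beta e$ is the restriction of a map $\gamma\colon F^n\to F^{m_i}$. So $K_x\to F^n_x$ is injective, and hence bijective. Thus $\gamma$ induces a nonzero map $F^n\to R_i$ that vanishes at $x$, contrary to sharpness.
\end{proof}

\begin{thm}\label{thm:blowup}
Let $\pi\colon X\to Y$ be the blow-up along $Z$, of codimension $c\ge2$. If $Y$ has a full sharp collection and $Z$ has a full rooted collection, then $X$ has a full sharp collection.
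\end{thm}

\begin{proof}
Let $p\colon E\to Z$ be the exceptional divisor, with $\O_E(1)=\O_X(-E)|_E$. Orlov's formula \cite{Or} gives a semiorthogonal decomposition
\[
\Db(X)=\langle \pi^*\Db(Y),\mathsf C_0,\dots,\mathsf C_{c-2}\rangle,
\]
where $\mathsf C_a$ is the image of $\Db(Z)$ under the fully faithful functor $U\mapsto p^*U\otimes\O_E(a)$.

Recall that a sheaf $V$ on $E$ is \emph{$a$-regular} if $R^jp_*V(a-j)=0$ for $j>0$. Such a sheaf is also $(a+1)$-regular, and $V(a)$ is relatively globally generated with no higher direct images. Extensions of $a$-regular sheaves are $a$-regular, as are cokernels of injections between them. Call a bundle $W$ on $X$ \emph{$a$-good} if $W^\vee|_E$ is $a$-regular. We prove by induction on $a\le c-1$ that $\langle\pi^*\Db(Y),\mathsf C_0,\dots,\mathsf C_{a-1}\rangle$ is generated by a sharp collection of $a$-good bundles. For $a=0$ we pull back the collection on $Y$.

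Let $(F,R_1,\dots,R_s)$ be such a collection for some $a\le c-2$. Let $(U_1,\dots,U_r)$ be the rooted collection on $Z$, and fix surjections $U_1^{l_j}\to U_j$. For an ample line bundle $A$ on $Z$, put
\[
S_j=p^*(U_j\otimes A^{\otimes t})\otimes\O_E(a).
\]
By regularity and Serre's theorems, the hypotheses of Proposition~\ref{prop:step} hold for $t\gg0$. It remains to see that the resulting bundles are $(a+1)$-good. This is clear for $F$. For $K_j$ it follows from the exact sequence
\[
0\to S_j^\vee\to (F^\vee)^{n_j}|_E\to K_j^\vee|_E\to S_j^\vee(-1)\to 0,
\]
where $S_j^\vee$, the dual on $E$, is $a$-regular.

The bundle $T_i$ is $a$-good because $F$ and $R_i$ are. Consider the sequence
\[
0\to R_i'^{\vee}|_E\to (K_1^\vee)^{q_i}|_E\to T_i^\vee|_E\to0 .
\]
It gives $R^jp_*(R_i'^\vee|_E(a+1-j))=0$ for $j\ge2$. For $j=1$ we need the right-hand map to remain surjective after twisting by $\O_E(a)$ and applying $p_*$. The map $(F^\vee)^{m_i}\to T_i^\vee$ has this property, since $R_i$ is $a$-good. By Proposition~\ref{prop:step} it factors through $(K_1^\vee)^{q_i}\to T_i^\vee$, which therefore has the property too.
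\end{proof}

\section{Arithmetic toric varieties}\label{sec:toric}

As in \cite{BDM}, the torus of a toric variety need not be split, and the open orbit need not have a rational point. Forms of smooth projective toric varieties are toric \cite{Du}. Toric varieties are smooth and projective unless we say otherwise. We identify rays with their primitive generators, write $V(\sigma)$ for the orbit closure of a cone, and often write line bundles additively. A \emph{primitive collection} is a minimal set of rays that does not span a cone. Its \emph{primitive relation} expresses its sum in the rays of the smallest cone containing that sum. The \emph{degree} of the relation is the sum of the coefficients on the left minus the sum on the right \cite{Ba91}.

\subsection{Descent}

Let $X$ be a toric $k$-variety, split by a finite Galois extension $\ell/k$ with group $G$. Then $G$ acts on the fan of $X_\ell$, and this determines its action on the orbit closures and on their Picard groups. We use the following result \cite[Proposition~2.14, Theorem~2.17]{BDM}. A $G$-stable full exceptional collection on $X_\ell$ descends to a full exceptional collection on $X$. Each orbit gives one object, whose base change is a multiple of the sum of the orbit. The properties of being strong, of consisting of sheaves, and of consisting of vector bundles are preserved.

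\begin{lem}\label{lem:descent}
Suppose that $X_\ell$ has a $G$-stable full strong exceptional collection of globally generated vector bundles beginning with $\O$. Then $X$ has a full rooted collection. If the collection ends with an orbit of line bundles with $h^0\ge3$, then $X$ has a full sharp collection.
\end{lem}

\begin{proof}
The descended collection begins with $\O_X$, and global generation descends. Suppose that the last orbit has $n$ members, each occurring $e$ times in the base change of the descended bundle $R$. Then $\rk R=ne$, $\hom(R,R)=ne^2$ and $\hom(\O,R)\ge3ne$. So Lemma~\ref{lem:sharpen} applies.
\end{proof}

\subsection{Towers and their blow-ups}

\begin{defn}\label{def:tower}
Let a finite group $G$ act on the fan of a split toric variety $X$. We call $X$ a \emph{$G$-tower} if it is a point, or if it has a $G$-equivariant locally trivial toric fibration over a $G$-tower of smaller dimension, whose fiber is a product of projective spaces and del Pezzo surfaces $\dP_7$ and $\dP_6$. A toric $k$-variety is a \emph{tower} if its split form is a tower for the Galois group.
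\end{defn}

A \emph{splitting fan} is one whose primitive collections are pairwise disjoint. Such a fan $\Sigma$ defines an $\Aut(\Sigma)$-tower. Indeed, primitive collections with sum zero exist, and projection along their span is a bundle of products of projective spaces over another splitting fan \cite[\S\S3--4]{Ba91}. Minimal toric surfaces are towers by \cite[Lemma~4.2]{BDM}.

The next lemma is an equivariant version of the construction in \cite{CDM}.

\begin{lem}\label{lem:tower}
A $G$-tower has a $G$-stable full strong exceptional collection of globally generated line bundles beginning with $\O$. In dimension at least $2$, it can be ordered so as to end with an orbit having $h^0\ge3$.
\end{lem}

\begin{proof}
Let $f\colon X\to B$ be the fibration and $\Phi$ its fiber. On projective spaces we use Beilinson's collection. On $\dP_7$, the blow-up of $\PP^1\times\PP^1$ with rulings $h_1,h_2$ and exceptional curve $E$, we use $0,h_1,h_2,h_1+h_2-E,h_1+h_2$. On $\dP_6$ we use $\O$, the three conic classes and the two pullbacks of a line; see \cite{Ki}. Automorphisms of the fan of $\Phi$ permute its factors, so exterior products give a $G$-stable collection $\{L_\alpha\}$ of the required kind on $\Phi$.

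We claim that $H^1(G',\Pic X)=0$ for every $G$-tower $X$ and every subgroup $G'\subset G$. The Picard groups of $\PP^n$ and $\dP_7$ are permutation modules. That of $\dP_6$ is the quotient of the permutation module on the five classes above by $(1,1,1,-1,-1)$, and the sum of the coordinates splits this relation off. So $\Pic\Phi$ is a summand of a permutation module. The claim follows by induction from the sequence $0\to\Pic B\to\Pic X\to\Pic\Phi\to0$.

Applying the claim to $B$, we can lift each $L_\alpha$ to a class on $X$ fixed by its stabilizer. Hence there is a $G$-equivariant choice of lifts $\tilde L_\alpha$ in which $\O$ lifts to $\O$. Let $\{M_\beta\}$ be the collection on $B$ given by induction, and let $A$ be an invariant ample class on $B$. Consider the line bundles
\[
\tilde L_\alpha+f^*\bigl(M_\beta+t(h^0(L_\alpha)-1)A\bigr).
\]
For $\alpha\ne\alpha'$ the complex $Rf_*(\tilde L_{\alpha'}-\tilde L_\alpha)$ is a vector bundle, and it is zero unless $h^0(L_\alpha)<h^0(L_{\alpha'})$. So for $t\gg0$ we obtain a strong exceptional collection of globally generated bundles. If an object $C$ is right orthogonal to it, then $Rf_*(C\otimes\tilde L_\alpha^{-1})=0$ for all $\alpha$. Then $C$ restricts to zero on every fiber, so the collection is full.

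Finally, order the collection by $h^0$. If every member other than $\O$ had $h^0=2$, these members would be mutually orthogonal, and the endomorphism algebra of the collection would be hereditary. In dimension at least $2$ this contradicts $\Ext^2(\O_x,\O_x)\neq0$.
\end{proof}

\begin{prop}\label{prop:towerblowup}
Let $X$ be obtained from a tower by a sequence of blow-ups along smooth torus-invariant centers. Then $X$ has a full rooted collection, and a full sharp one if $\dim X\ge2$.
\end{prop}

\begin{proof}
Let $\mathcal T$ be the smallest class of toric varieties, over varying fields, that contains the towers and is closed under two operations: blowing up a smooth connected invariant center, and passing from $Y$ to a toric variety $\PP(W)$ whose projection to $Y$ is toric. The class is stable under finite separable base change.

By a \emph{stratum} of $X$ we mean a geometrically irreducible invariant closed subvariety of some such base change. Strata of members of $\mathcal T$ lie in $\mathcal T$, by induction on the number of operations. A stratum of a tower is a tower. A stratum of $\PP(W)$ is a projective subbundle over a stratum of $Y$. A stratum of the blow-up of $Y$ along $Z$ is either a projective subbundle of the exceptional divisor over a stratum of $Y$, or the blow-up of a stratum of $Y$ along its smooth intersection with $Z$.

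We prove the proposition for all $X\in\mathcal T$, by induction on the dimension and then on the number of operations. For towers it follows from Lemmas~\ref{lem:descent} and~\ref{lem:tower}. The center of a blow-up is a stratum over its field of constants, so it has a full rooted collection, and Theorem~\ref{thm:blowup} applies.

Finally, let $X=\PP(W)$ have relative dimension $n\ge1$ over $Y$. If $Y$ is a point, then $X$ is a tower. Otherwise take a full rooted collection $\{U_j\}$ and an ample bundle $A$ on $Y$. For $t\gg0$, the bundles $U_j\otimes A^{\otimes it}\otimes\O(i)$ with $0\le i\le n$ form a full rooted collection on $X$. For its first and last members $F$ and $R$, the sheaf $\sHom(F,R)$ is globally generated. As $t$ grows, so does the left side of \eqref{eq:wild}, without bound, while the right side is constant. So Lemma~\ref{lem:sharpen} applies.
\end{proof}

\subsection{Transversal centers}

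When conjugate centers meet, their union is singular and Theorem~\ref{thm:blowup} is not available. The following substitute is enough for our purposes. Note that distinct line bundles with no higher $\Ext$ groups between them form a strong exceptional collection when ordered by degree.

Let $Y$ be a split toric variety with a full strong exceptional collection $\mathcal R$ of line bundles. Let $D_i,D_i'$, for $i\in I$, be distinct invariant prime divisors, and put $Z_i=D_i\cap D_i'$. Let $\pi\colon X\to Y$ be the iterated blow-up of the $Z_i$, with exceptional divisors $E_i$. For $S\subset I$ put $Z_S=\bigcap_{i\in S}Z_i$ and $E_S=\sum_{i\in S}E_i$. Let $\mathcal R_S$ be the set of $L$ such that $L-D\in\mathcal R$ for every divisor $D$ with $0\le D\le\sum_{i\in S}(D_i+D_i')$.

\begin{lem}\label{lem:transversal}
Suppose that, for every $S$, the restrictions of the members of $\mathcal R_S$ generate $\Db(Z_S)$. Then the bundles $\pi^*L-E_S$, for $S\subset I$ and $L\in\mathcal R_S$, form a full strong exceptional collection on $X$.
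\end{lem}

\begin{proof}
Locally $\pi$ is a product of blow-ups of planes at points with an identity map. Hence $R\pi_*\O(E_S-E_{S'})$ is the derived tensor product of the ideals of the $Z_i$ for $i\in S'\setminus S$. It has a left resolution by sums of bundles $\O(-D)$ with $0\le D\le\sum_{i\in S'}(D_i+D_i')$. For $L\in\mathcal R_S$ and $L'\in\mathcal R_{S'}$, the bundles $L'-D-L$ have no higher cohomology. This proves the vanishing of the higher $\Ext$ groups.

By repeated use of Orlov's formula, $\Db(X)$ is generated by the pullbacks of the categories $\Db(Z_S)$ to $\bigcap_{i\in S}E_i$. For $L\in\mathcal R_S$, the Koszul complex resolves the restriction of $\pi^*L$ to this intersection by the bundles $\pi^*L-E_{S'}$ with $S'\subset S$. These belong to the collection.
\end{proof}

\subsection{Flips}

Let $X$ and $Y$ be split toric varieties related by the standard flip along a relation
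\[
y_1+\dots+y_a=u_1+\dots+u_b,\qquad a>b\ge2 .
\]
This means that $P=V(u_1,\dots,u_b)\subset X$ is a $\PP^{a-1}$-bundle $g\colon P\to Z$, that $V(y_1,\dots,y_a)\subset Y$ is a $\PP^{b-1}$-bundle over $Z$, and that the blow-ups $p\colon\tilde X\to X$ and $q\colon\tilde X\to Y$ of these loci coincide. Identify $\Pic X$ with $\Pic Y$. The \emph{weight} $w(L)$ of a line bundle on $X$ or on $P$ is its degree on the fibers of $g$. The divisors of the $y_i$ have weight $1$, those of the $u_i$ have weight $-1$, and the other invariant prime divisors have weight $0$.

The next lemma is an explicit form of the Bondal--Orlov decomposition \cite{BO}, valid in any characteristic.

\begin{lem}\label{lem:flip}
If $-a<w(L)<b$, then $H^*(X,L)=H^*(Y,L)$.

Suppose that $Y$ has a full exceptional collection, each member of which is either a line bundle with $0\le w<b$ or a sheaf supported away from $V(y_1,\dots,y_a)$. Let $\{U_j\}$ be a full exceptional collection of line bundles on $Z$, and let $\xi$ have weight $1$. Then the collection on $Y$, viewed on $X$ and followed by the sheaves $g^*U_j\otimes\O_P(i\xi)$ for $i=0,\dots,a-b-1$, is a full exceptional collection on $X$.
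\end{lem}

\begin{proof}
Let $E\subset\tilde X$ be the exceptional divisor. We have $q^*L=p^*L+w(L)E$. Also $Rp_*\O(jE)=\O$ for $0\le j<b$, and $Rq_*\O(jE)=\O$ for $0\le j<a$. This proves the first claim, and so the given collection remains exceptional on $X$.

Let $S$ and $S'$ be two of the new sheaves, of weights $i\ge i'$. The normal bundle $\mathcal N$ of $P$ is a sum of $b$ line bundles of weight $-1$. For $0\le w(L)<b$ we have
\[
\Ext^*_X(S,L)=H^{*-b}(P,S^\vee\otimes L\otimes\det\mathcal N).
\]
This vanishes, since the weight lies strictly between $-a$ and $0$. Similarly, $\Ext^*_X(S,S')$ is computed from the groups $H^*(P,S^\vee\otimes S'\otimes\bigwedge^m\mathcal N)$, which vanish unless $i=i'$ and $m=0$. So the collection is exceptional.

Let $\mathsf C$ be the category that it generates. The functor $Rp_*Lq^*$ fixes line bundles with $0\le w<b$ and sheaves supported away from the flip. Hence $\mathsf C$ contains its image, and in particular all line bundles with $0\le w<b$. It also contains all line bundles on $P$ with $0\le w<a-b$. The Koszul resolution of $\O_P$ now gives all line bundles on $X$ with $0\le w<a$. The divisors of the $y_i$ have empty intersection in $X$, and their exact Koszul complex gives all other weights. So $\mathsf C=\Db(X)$.
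\end{proof}

\begin{prop}\label{prop:flip}
Suppose that the flip is $G$-equivariant, and that $f\colon Y\to\PP^{b-1}$ is a locally trivial toric fibration whose fiber $\Phi$ is a $G$-tower, with $u_1,\dots,u_b$ the rays outside the fan of $\Phi$. Then $X$ has a $G$-stable full exceptional collection consisting of line bundles on $X$ and on $P$. If $b=2$ and $a=\dim\Phi=3$, then $X$ has a $G$-stable full strong exceptional collection of line bundles.
\end{prop}

\begin{proof}
Let $H=f^*\O(1)$, which has weight $-1$. On $\Phi$ take the duals of the bundles in Lemma~\ref{lem:tower}. Each has a unique lift $L_\alpha$ of weight $0$. The bundles $L_\alpha-iH$ with $0\le i<b$ form a $G$-stable full exceptional collection on $Y$, as in the proof of that lemma. The variety $Z$ is a $G$-stable orbit closure in $\Phi$, so it is a $G$-tower. Lemma~\ref{lem:flip} with $\xi=-H$ gives the first assertion.

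In the second case $P=\PP^2$, and the only new sheaf is $\O_P$. The sequence
\begin{equation}\label{eq:koszul}
0\to\O(-2H)\to\O(-H)^2\to\O\to\O_P\to0
\end{equation}
allows us to replace it by $\O(-2H)$ without losing generation. It remains to check that the higher $\Ext$ groups vanish.

Let $L=L_\beta-L_\alpha$. Each effective invariant divisor in the class $L|_\Phi$ defines a divisor $D$ on $Y$ with the same coefficients. We have $w(D)\ge0$ and $L\sim D+w(D)H$, so
\begin{equation}\label{eq:push}
Rf_*L=\bigoplus\nolimits_D\O_{\PP^1}(w(D)).
\end{equation}
Thus $L+jH$ has no higher cohomology on $Y$ for $-1\le j\le2$, and by Lemma~\ref{lem:flip} the same holds on $X$.

The only remaining bundles are $L-2H$ with $L=-L_\alpha$. Twist \eqref{eq:koszul} by $L$. The last three terms have no higher cohomology, so we need the sequence
\[
H^0(L-H)^2\to H^0(L)\to H^0(\O_P)\to0
\]
to be exact. By \eqref{eq:push}, the cokernel of the first map has a basis indexed by the divisors $D$ of weight $0$. These are the divisors that miss the fixed point $V(y_1,y_2,y_3)$ of $\Phi$. Since $L|_\Phi$ is globally generated, there is exactly one. On $X$ it is disjoint from $P$, so its section restricts to a nonzero constant.
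\end{proof}

\section{Low Picard rank or low dimension}\label{sec:examples}

\subsection{Picard rank three}

\begin{prop}\label{prop:rank3}
Every toric $k$-variety of geometric Picard rank at most $3$ has a full exceptional collection of sheaves.
\end{prop}

\begin{proof}
Let $X$ be the split form, $\Sigma$ its fan, and $G=\Aut(\Sigma)$. Splitting fans are covered by Proposition~\ref{prop:towerblowup}. For any other fan, \cite[Theorems 5.7 and 6.6]{Ba91} partitions the rays into five nonempty sets $v,y,z,t,u$ with the following primitive relations. Here a bar denotes the sum over a set, and $b_i,c_i\ge0$.
\begin{align}
\bar v+\bar y&=\textstyle\sum_{i\ge2}c_iz_i+\sum_i(b_i+1)t_i,\tag{R1}\\
\bar y+\bar z&=\bar u,\tag{R2}\\
\bar z+\bar t&=0,\tag{R3}\\
\bar t+\bar u&=\bar y,\tag{R4}\\
\bar u+\bar v&=\textstyle\sum_{i\ge2}c_iz_i+\sum_ib_it_i.\tag{R5}
\end{align}
A maximal cone omits three rays, chosen according to one of the patterns $vzt$, $vzu$, $ytu$, $ytv$, $yzu$.

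Flipping (R4) replaces the patterns $vzt$ and $vzu$ by $vzy$. The result has primitive collections $y$, $z\cup t$ and $u\cup v$. It is a bundle over $\PP^{|y|-1}$ whose fiber is the splitting fan with relations (R3) and (R5). Likewise, flipping (R2) replaces $vzt$ and $ytv$ by $vtu$, and gives a bundle over $\PP^{|u|-1}$ whose fiber has relations (R1) and (R3). If the right side of the relation is a single ray, then this ray disappears and the operation is a smooth blow-down to that fiber. By Propositions~\ref{prop:flip} and~\ref{prop:towerblowup}, we are done if one of (R2) and (R4) is $G$-invariant and has positive degree.

These two degrees add up to $|z|+|t|>0$. The group $G$ acts on the pentagon with vertices $v,y,z,t,u$, whose edges are the five relations, and we may assume that this action is nontrivial. The reflection fixing (R3) does not occur, since it would exchange (R1) and (R5), whose right sides have different coefficient sums. So (R3) is moved to another relation with right side zero. Hence all $b_i$ and $c_i$ vanish, and $G$ acts through the reflection exchanging (R3) and (R5). This reflection fixes (R4) and exchanges (R1) and (R2).

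We may now assume that (R4) does not have positive degree, so that (R1) and (R2) do. Put $b=|t|=|u|$. Flip (R2) and then (R1), which reads $\bar v+\bar y=\bar t$. The resulting variety $Y$ has patterns $vtu$, $ytu$, $ztu$. It is a $\PP^m$-bundle over $\PP^{b-1}\times\PP^{b-1}$ with fiber relation $\bar v+\bar y+\bar z=0$, and the two centers $V(v\cup y)$ and $V(y\cup z)$ are disjoint.

If $b=1$, then $X$ is the blow-up of $\PP^m$ along their union, and Proposition~\ref{prop:towerblowup} applies. Otherwise let $H,H'$ be the hyperplane classes from the base, and let $\xi$ be the class of fiber degree $1$ that has weight $0$ for both flips. Apply Lemma~\ref{lem:flip} twice, starting from the collection
\[
j\xi-iH-i'H',\qquad 0\le j\le m,\quad 0\le i,i'<b .
\]
The bases of the two flips are projective spaces, on which we use Beilinson's collection, and we take $-H$ and $-H'$ as the classes of weight $1$. The resulting collection is $G$-stable, so it descends.
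\end{proof}

\subsection{Toric Fano 4-folds}

One variety needs a direct computation, in the spirit of \cite{BDM2}. The 4-fold $\widetilde V^4$ has rays $x_i=e_i$ and $y_i=-e_i$ for $1\le i\le 4$, and $z=e_1+\dots+e_4$. Its primitive collections are the sets $\{x_i,y_i\}$, $\{x_i,x_j,x_l\}$ and $\{z,y_i,y_j\}$. Let $h_i$ and $E$ be the divisor classes of $y_i$ and $z$, so that $x_i$ has class $h_i-E$. Write $[j,c]$ for the set of line bundles $\sum_{i\in J}h_i-cE$ with $|J|=j$. Each such set is stable under $\Aut(\Sigma)=S_4$.

\begin{lem}\label{lem:pseudo}
The 23 line bundles in
\[
[0,-1],\ [0,0],\ [0,1],\ [1,0],\ [1,1],\ [2,1],\ [3,1],\ [4,1],\ [4,2]
\]
form a full strong exceptional collection on $\widetilde V^4$.
\end{lem}

\begin{proof}
For each listed bundle $\sum d_ih_i-cE$, the numbers $d_i-c$ and $d_i+d_j-c$ (for $i\ne j$) lie between $-1$ and $1$. So a difference of two listed bundles satisfies
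\[
|d_i|\le1,\qquad |d_i-c|\le2,\qquad |d_i+d_j-c|\le2 .
\]
Suppose that such a difference has higher cohomology. By \cite[Theorem~9.1.3]{CLS}, it is represented by an invariant divisor for which the rays with negative coefficient span a nonempty subcomplex that is not a cone. These rays therefore form a union of primitive collections. Let $\alpha_i,\beta_i,\gamma$ be the coefficients of $x_i,y_i,z$, so that $d_i=\alpha_i+\beta_i$ and $c=\sum\alpha_i-\gamma$. Since $d_i\ge-1$, the negative set contains no pair $\{x_i,y_i\}$. So it consists either of at least three $x_i$, or of $z$ and at least two $y_i$. After renumbering, the first case gives $c\le d_4-3$ and the second gives $c\ge d_1+d_2+3$. Both are impossible.

For fullness we use exact Koszul complexes. For $j\ge3$, the collections $\{x_i,x_{i'},x_{i''}\}$ give complexes $A(j,c)$ with terms in $[j-n,c-n]$ for $0\le n\le3$. For $j\ge2$, the collections $\{z,y_i,y_{i'}\}$ give complexes $B(j,c)$ with terms in $[j-n,c]$ and $[j-n,c+1]$ for $0\le n\le2$. The complexes
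\[
B(2,0),\ B(3,0),\ B(4,0),\ A(3,2),\ B(4,1),\ B(3,1),\ B(2,1)
\]
successively generate $[2,0]$, $[3,0]$, $[4,0]$, $[3,2]$, $[2,2]$, $[1,2]$, $[0,2]$. We now have all $[j,c]$ with $c=0,1,2$. Given three consecutive values of $c$, the complexes $A$ produce $j=3,4$ for the next value and $j=0,1$ for the previous one. The complexes $B$ then produce the other $j$. So we obtain every $[j,c]$, and the Koszul complexes of the pairs $\{x_i,y_i\}$ give all line bundles.
\end{proof}

\begin{prop}\label{prop:fano}
Every smooth toric Fano 4-fold over $k$ has a full strong exceptional collection of vector bundles.
\end{prop}

\begin{proof}
We go through the classification of Batyrev \cite{Ba99}, completed by Sato \cite{Sa}, using their names for the types. Let $X$ be the split form and $G=\Aut(\Sigma)$. In each case we either obtain $X$ from a $G$-tower by blowing up smooth $G$-stable centers, so that Proposition~\ref{prop:towerblowup} applies, or we give a $G$-stable full strong collection of line bundles, which descends.

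\emph{Towers (84 varieties).} The fans of $\PP^4$ and of types $\mathsf B,\mathsf C,\mathsf D,\mathsf L$ are splitting fans. Types $\mathsf H,\mathsf K,\mathsf Q,\mathsf U$ are $\dP_7$- or $\dP_6$-bundles over $\PP^2$, $\PP^1\times\PP^1$ or $\mathbb F_1$. The rays of the fiber are those that lie in more than one primitive collection, so the fibration is $G$-equivariant. The three products $\dP_i\times\dP_j$ with $i,j\in\{6,7\}$ are also towers.

\emph{Types $\mathsf E$ and $\mathsf G$ (9 varieties).} These have Picard rank $3$. By the proof of Proposition~\ref{prop:rank3}, the relation (R4) is $G$-invariant. It has positive degree, since $X$ is Fano, and it involves at most five rays. So it is either a blow-down to a $G$-tower or a flip with $(a,b)=(3,2)$. In the latter case the second part of Proposition~\ref{prop:flip} applies.

\emph{Type $\mathsf I$ (15 varieties).} With a suitable numbering there are primitive relations $v_6+v_8=0$, $v_3+v_6=v_7$ and $v_7+v_8=v_3$. The other primitive collections are $\{v_1,v_2\}$, $\{v_3,v_4,v_5\}$ and $\{v_4,v_5,v_7\}$. The degrees of the last two differ by one, so $G$ fixes $v_3$, $v_7$ and $v_6$. The relation $v_3+v_6=v_7$ is thus an equivariant blow-down to a splitting fan.

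\emph{Types $\mathsf M_1,\dots,\mathsf M_4$ and $\mathsf R$ (7 varieties).} Exactly two rays $u_1,u_2$ lie in no primitive collection of size two. They satisfy a primitive relation $y_1+y_2+y_3=u_1+u_2$, where the $y_i$ are the rays adjacent to the cone $\langle u_1,u_2\rangle$. This relation is therefore $G$-invariant. Its flip is a bundle over $\PP^1$. The fiber has a splitting fan in type $\mathsf M$, and is a $\dP_7$-bundle over $\PP^1$ in type $\mathsf R$. Again Proposition~\ref{prop:flip} applies.

The next six varieties are obtained by star subdivisions from the $\PP^2$-bundle $Y$ over $\PP^2$ with primitive relations $x_1+x_2+x_3=0$ and $y_1+y_2+y_3=\eta$.

\begin{center}
\begin{tabular}{lll}
\toprule
Type & $\eta$ & Cones subdivided, in order\\
\midrule
$\mathsf J_1$ & $x_2+x_3$ & $\langle x_1,y_1,y_2\rangle$, $\langle x_1,\,x_1+y_1+y_2\rangle$\\
$\mathsf J_2$ & $0$ & $\langle x_1,y_2,y_3\rangle$, $\langle y_1,x_2,x_3\rangle$\\
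$\mathsf M_5$ & $0$ & $\langle x_1,y_1\rangle$, $\langle x_2,\,x_1+y_1\rangle$\\
$\mathsf Z_1,\mathsf Z_2$ & $0$ or $x_3$ & $\langle x_1,y_1\rangle$, $\langle x_2,y_2\rangle$\\
$\mathsf W$ & $0$ & $\langle x_1,y_1\rangle$, $\langle x_2,y_2\rangle$, $\langle x_3,y_3\rangle$\\
\bottomrule
\end{tabular}
\end{center}

\emph{Types $\mathsf J$ and $\mathsf M_5$ (3 varieties).} For $\mathsf J_2$ and $\mathsf M_5$, the sets $\{x_i\}$ and $\{y_i\}$ are the only primitive triples with sum zero, so $G$ acts on $Y$. For $\mathsf J_1$ the only such triple is $\{x_i\}$. In that case the primitive pairs form a path with vertices $x_1$, $x_1+y_1+y_2$, $y_3$, $2x_1+y_1+y_2$, which $G$ must fix pointwise. So again $G$ acts on $Y$. For $\mathsf J_2$ the two centers are disjoint. For $\mathsf J_1$ and $\mathsf M_5$ the two new rays have different coefficient sums in the fan of $Y$, so $G$ fixes both. In each case the blow-ups have smooth $G$-stable centers.

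\emph{Types $\mathsf Z$ and $\mathsf W$ (3 varieties).} The pairs $\{x_i,y_i\}$ in the table are the only primitive pairs, so $G$ acts on $Y$ and permutes the centers. Let $\xi$ and $H$ be the classes of $x_1$ and $y_1$ on $Y$. Each center is the intersection of divisors of these two classes. The direct image of $\xi$ on $\PP^2$ is $\O^3$ or $\O^2\oplus\O(1)$. Hence $\mathcal R=\{a\xi+bH:0\le a,b\le2\}$ is a $G$-stable full strong collection on $Y$. In the notation of Lemma~\ref{lem:transversal}, the set $\mathcal R_S$ is given by $|S|\le a,b\le2$, and $Z_S$ is a $\PP^{2-|S|}$-bundle over $\PP^{2-|S|}$. So the lemma applies.

\emph{Batyrev's unnamed 4-fold no.~108.} This is the blow-up of $Y=\PP^1\times\PP^1\times\PP^2$ along $\{0\}\times\PP^1\times\ell_1$ and $\PP^1\times\{0\}\times\ell_2$, for two coordinate lines $\ell_1,\ell_2$. The rays of $\PP^2$ form the only primitive triple with sum zero. The two exceptional rays are the only other rays in primitive triples. So $G$ acts on $Y$ and permutes the centers. Let $\mathcal R$ be the product of Beilinson collections. Then $\mathcal R_S$ restricts to such a product on $Z_S=(\PP^1)^{2-|S|}\times\PP^{2-|S|}$, up to a twist, and Lemma~\ref{lem:transversal} applies.

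The last two varieties are $\widetilde V^4$, treated in Lemma~\ref{lem:pseudo}, and the centrally symmetric $V^4$, treated in \cite[Corollary~4.13]{BDM} and \cite{BDM2}. This accounts for $84+9+15+7+3+3+1+2=124$ varieties.
\end{proof}

\subsection{Birational models}

Let $\mathcal V\subset\R^3$ be one of the sets
\[
\{\tfrac12(\pm e_1\pm e_2\pm e_3)\},\qquad \{\tfrac12(\pm e_i\pm e_j):i\ne j\},
\]
whose convex hulls are a cube and a cuboctahedron. Let $N$ be the lattice spanned by $\mathcal V$, and $M$ its dual. The face fan of the convex hull defines a projective toric variety $\bar X$ with six nodes, one for each square facet. Subdividing at the rays $\pm e_i$ gives a smooth fan $\Sigma_{\mathcal V}$ and a resolution $\pi\colon X\to\bar X$. The six exceptional divisors are disjoint copies of $\PP^1\times\PP^1$ with normal bundle $\O(-1,-1)$.

The first fan is the Weyl fan of type $A_3$, studied in \cite{CT,San}. For exceptional collections on models of the second torus, see \cite{BDLM}. What we need is a sharp collection on each.

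\begin{lem}\label{lem:cubic}
Every toric $k$-variety with geometric fan $\Sigma_{\mathcal V}$ has a full sharp collection.
\end{lem}

\begin{proof}
We work on the split form $X$. The planes $\langle\,\cdot\,,v\rangle\in\Z$, for $v\in\mathcal V$, cut $M_\R$ into closed polytopes, whose faces we call \emph{cells}. The vertices of the cells are the points of $M$. The edge vectors are $\pm e_i\pm e_j$ in the first case, and $\pm2e_i$ and $\pm e_1\pm e_2\pm e_3$ in the second. No edge vector changes sign on a cone of $\Sigma_{\mathcal V}$. So each convex polytope $P$ that is a union of cells defines a globally generated line bundle $\O(P)$. Its restriction to the divisor of a ray is given by the face of $P$ on which that ray is minimal.

\emph{An exceptional collection.} For cells $c,c'$, the formula of \cite{AP}, which is independent of the characteristic, gives
\[
\Ext^i(\O(c),\O(c'))=\bigoplus_{m\in M}\widetilde H^{i-1}\bigl((c+m)\setminus c'\bigr).
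\]
Each set on the right is empty or convex. So the $\O(c)$, for cells modulo translation ordered by dimension, form a strong exceptional collection. Cells of equal dimension give mutually orthogonal bundles.

Let $E$ be an exceptional divisor. No $2$-cell is orthogonal to an $e_i$, so $\O(c)|_E$ is one of $\O$, $\O(1,0)$, $\O(0,1)$, and all three occur. Hence $\Ext^*(\O_E,\O(c))=0$. Appending the six sheaves $\O_E$ therefore gives an exceptional collection.

\emph{Fullness.} Suppose that one of our planes cuts $P$ into $P_1$ and $P_2$. Then the sequence
\[
0\to\O(P_1\cap P_2)\to\O(P_1)\oplus\O(P_2)\to\O(P)\to0
\]
is split exact on each chart. Indeed, if a generic linear form attains its minimum over $P$ in $P_1$, then it attains its minimum over $P_2$ in $P_1\cap P_2$. So the collection generates every $\O(P)$.

Let $\Pi=\{m:\langle m,v\rangle\ge-1\text{ for }v\in\mathcal V\}$, an ample polytope for $\bar X$. For $n\geq 1$ and any cell $c$, no facet of $c+n\Pi$ is orthogonal to an $e_i$, so this polytope is a union of cells. If an object $B$ is right orthogonal to the collection, it follows that $R\pi_*(B\otimes\O(c)^{-1})=0$ for all $c$. Thus $B$ is a sum of objects $B_E$ supported on the exceptional divisors, and $B_E$ is right orthogonal to $\O(-E)$ and to all $\O(c)$. An open neighborhood of $E$ is the total space of $\O(-1,-1)$. On it these bundles are the pullbacks of $\O(1,1)$, $\O$, $\O(1,0)$ and $\O(0,1)$, which generate. So $B=0$.

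\emph{Passing to vector bundles.} By symmetry, take $E$ to be the divisor of the ray $e_3$. Call a cell \emph{upright} if $e_3$ attains its minimum on it only at $0$. Then $\Ext^*(\O(c),\O_E)$ is one-dimensional, in degree zero, if $c$ has an upright translate, and it is zero otherwise. Let $C\subset M_\R$ be dual to the square cone containing $e_3$. It is spanned by the edge vectors with positive third coordinate, so the upright cells are the cells in $C$ that contain $0$. Since $C$ is a union of $3$-cells, each upright cell is a face of an upright $3$-cell.

Let $c_\alpha$ be the upright $3$-cells. Mutating $\O_E$ through the block of $3$-cells gives the vector bundle
\[
K_E=\ker(W\to\O_E),\qquad W=\bigoplus\nolimits_\alpha\O(c_\alpha).
\]
By the previous paragraph, $\Hom(\O(c),W)\to\Hom(\O(c),\O_E)$ is surjective for every cell $c$. So the cells of dimension at most $2$, the six bundles $K_E$ and the $3$-cells, in this order, give a full strong exceptional collection.

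We claim that $K_E$ is globally generated. Let $s_\alpha$ be the section of $\O(c_\alpha)$ given by the vertex $0$. Let $K'\subset K_E$ be generated by the differences $s_\alpha-s_\beta$ and by the sections given by all other vertices. Then $W/K'$ is generated by the common class of the $s_\alpha$. Consider the chart of a maximal cone $\sigma$. If some $\O(c_\alpha)$ is generated there by a vertex other than $0$, then $W/K'=0$ on the chart. Otherwise $\sigma\subset C^\vee$. In that case $E$ is cut out by a character $m$ which is the primitive vector on an edge of $C$. This $m$ is a vertex of some $c_\alpha$, so $W/K'$ is a quotient of $\O_E$. In both cases $K'=K_E$ on the chart.

The construction is stable under the Galois action of any form, and the $3$-cells have $h^0\ge4$. Lemma~\ref{lem:descent} completes the proof.
\end{proof}

\begin{prop}\label{prop:models}
Let $X$ be a complete, possibly singular, toric $k$-variety. Suppose that $\dim X=3$, or that the character lattice has a basis permuted up to sign by the Galois group. Then there is a birational toric morphism $X'\to X$ such that $X'$ is smooth and projective and has a full strong exceptional collection of vector bundles.
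\end{prop}

The second hypothesis holds if the torus is split by a quadratic extension, since a lattice with an involution is a sum of trivial, sign and regular representations.

\begin{proof}
Let $\Sigma$ be the fan of $X$, with its action of the Galois group $G$. We may assume that $\dim X\ge2$. By \cite{Ta}, a finite subgroup of $\mathrm{GL}_3(\Z)$ preserves a fan isomorphic to that of $(\PP^1)^3$, that of $\dP_6\times\PP^1$, or one of the two fans $\Sigma_{\mathcal V}$. Under the second hypothesis, $G$ preserves the fan of $(\PP^1)^n$. In every case, Galois descent gives a toric $k$-variety $X_0$ with this fan and with the same open orbit as $X$. By Proposition~\ref{prop:towerblowup}, or by Lemma~\ref{lem:cubic} and Theorem~\ref{thm:blowup}, every iterated blow-up of $X_0$ along smooth invariant centers has a full sharp collection. In the latter case the centers have dimension at most one, so they are towers over their fields of constants.

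It remains to find such a blow-up whose fan refines $\Sigma$. Begin with the barycentric subdivision $\Sigma_1$, which is a sequence of blow-ups along smooth $G$-stable centers. In $\Sigma_1$, no cone contains two distinct rays from one $G$-orbit. In a fan with this property, distinct translates of a cone never lie in a common cone. So each orbit of cones defines a smooth center, and the property persists after blowing it up.

Let $\sigma$ be a maximal cone of $\Sigma_1$. By \cite[Theorem~2.4]{DP}, any smooth subdivision of $\sigma$ can be refined by smooth star subdivisions until each of its cones lies in a cone of $\Sigma$. Perform each of these subdivisions together with its $G$-translates. If a cone $\tau\subset\sigma$ has a translate $g\tau\subset\sigma$, then $g$ fixes pointwise the smallest face of $\sigma$ containing $\tau$, so $g\tau=\tau$. Hence the effect on $\sigma$ is the prescribed one. Treating the maximal cones of $\Sigma_1$ one after another gives $X'$.
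\end{proof}

\end{document}
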